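\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\noindent
{\Large\bf A necessary and sufficient condition for one-dimensional distorted Brownian motion to generate a stochastic flow}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We determine when a nondegenerate one-dimensional stochastic equation with irregular coefficients generates a flow of homeomorphisms. For Brownian motion with a locally integrable drift, or with a drift given by local times, we show that solutions never coalesce if and only if they depend continuously on the starting point. Both properties hold if and only if an explicit symmetric random walk almost surely fails to converge. Its step sizes are computed from the local $L^2$-modulus of continuity of the coefficient. We give criteria of the same kind for $dY=\sigma(Y)dW$ whenever $\sigma$ is bounded, uniformly positive and has some positive fractional smoothness. As applications we obtain an $L^2$-version of the Yamada--Ogura theorem and the optimal integrability condition on a drift, which admits weak $L^2$.}\\

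\noindent
Mathematics Subject Classification (2020): primary 60H10, 60J55; secondary 60J60, 31C25.\\

\noindent
Key words: stochastic flow, strict comparison, coalescence, local time, skew Brownian motion.

\section{Introduction}
Distorted Brownian motion on the line is the diffusion of the Dirichlet form $\frac12\int f'g'\rho\,dx$ on $L^2(\R;\rho\,dx)$. If $\log\rho$ is locally of bounded variation, it solves
\begin{equation}\label{X}
X_t=x+W_t+\int_\R L^a_t(X)\,\frac{d\rho(a)}{\rho(a+)+\rho(a-)},
\end{equation}
where $L^a$ is the symmetric local time. For $\log\rho=2\int_0^x b$ this is $dX=b(X)dt+dW$, with an arbitrary $b\in L^1_{loc}$. For a step function $\rho$ it is the countably skewed Brownian motion of Ouknine, Russo and Trutnau \cite{ORT}. The scale function $h(x)=\int_0^x\rho(a)^{-1}da$ turns (\ref{X}) into
\begin{equation}\label{Y}
dY_t=\sigma(Y_t)\,dW_t,\qquad Y=h(X),\quad \sigma=(1/\rho)\circ h^{-1}.
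\end{equation}
For rougher densities we use (\ref{Y}) as the definition of $X$. Every Borel function $\sigma$ that is bounded and uniformly positive arises in this way.

Strong existence and pathwise uniqueness for (\ref{X}) are known in the absence of explosion \cite{LG2,ORT}. These results concern one starting point at a time. Here we decide when the solutions from all starting points fit together into a flow. We say that there is
\begin{itemize}
\item {\it strict comparison}, if any two solutions with the same Brownian motion and different starting points a.s. never meet;
\item a {\it continuous flow}, if there are strong solutions $X^x$, $x\in\R$, such that a.s. $(t,x)\mapsto X^x_t$ is continuous;
\item a {\it flow of homeomorphisms}, if in addition a.s. all the maps $x\mapsto X^x_t$ are homeomorphisms of $\R$.
\end{itemize}

Yamada and Ogura \cite{YO} proved strict comparison for (\ref{Y}) when $\sigma$ has a uniform modulus of continuity $\omega$ with $\int_0\eps\,\omega(\eps)^{-2}d\eps=\infty$. The results of Yamada \cite{Ya} and of Ouknine and Rutkowski \cite{OR} cover $\sigma\in H^1_{loc}$. Flows were constructed under log-Lipschitz conditions \cite{Zh} and for various drifts that are at least locally square integrable \cite{AP,FF,MNP}. On the other hand, skew Brownian motions coalesce \cite{BBKM} and their flow is discontinuous \cite{BK}. The closest work is the recent paper of Larsen \cite{La}. He gives a sufficient condition for isolated cusps, shows that $\sigma=1+|x|^\beta$ has strict comparison exactly when $\beta\ge\frac12$, and constructs H\"older continuous counterexamples. We know of no earlier necessary and sufficient condition for a general class of coefficients.

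The condition is as follows. For a locally bounded Borel function $f$ and a bounded open interval $J$ put
\begin{align}
\omega_f(\eps;J)&:=\sup_{0<u\le\eps}\Big(\int_{J\cap(J-u)}|f(y+u)-f(y)|^2dy\Big)^{1/2},\nonumber\\
d^f_k(x)&:=\max\big\{r\in(0,1]:\ r\,\omega_f(2^{-k};B(x,r))^2\le4^{-k}\big\},\label{gauge}
\end{align}
where $B(x,r)=(x-r,x+r)$. Consider the random walk
\[
M_{k+1}=M_k\pm\tfrac12 d_k^f(M_k)
\]
with independent fair signs. Theorem \ref{main2} states that for a non-explosive equation (\ref{X}), {\it strict comparison and the existence of a continuous flow are equivalent, and they hold if and only if the walk with $f=\log\rho$ a.s. does not converge, wherever and whenever it is started.} Theorem \ref{main1} characterizes all three properties for (\ref{Y}), where $X$ need not be a semimartingale. Theorem \ref{equiv} puts the condition on the walk in a deterministic, variational form.

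Several explicit results follow. The uniform modulus in the theorem of Yamada and Ogura can be replaced by the $L^2$-modulus (Proposition \ref{tests}). Corollary \ref{drift} gives the best possible condition on the size of a drift. A nontrivial countably skewed Brownian motion never has a continuous flow, although some purely singular drifts do (Example \ref{skew}). The sum of two drifts that generate flows need not generate one (Example \ref{lac}). Even with a single accumulation point of singularities, the answer depends on their positions as well as their sizes (Example \ref{bumps}).

The idea of the proof is that two solutions at distance $2^{-k}$ travel about $d_k$ before their distance changes by a factor two. One half of this uses Le Gall's interpolation between two solutions \cite{LG1}. The main new estimate is the converse, Lemma \ref{key}. It recovers the energy of the mollified coefficient from the degenerate two-point motion. The length $d_k$ is modelled on the critical lengths of Otelbaev and Fefferman--Phong for Schr\"odinger operators (cf. \cite{Fe}), and the variational condition resembles the principle of Brezis and Ekeland \cite{BE}. Continuity is reduced to strict comparison through the classical description of inverse flows \cite{Ku}.

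\section{Construction and basic properties of the auxiliary random walk}
We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants, and $\Var$ for total variation. Unless stated otherwise {\bf we assume}
\begin{itemize}
\item[(H0)] $\sigma$ is Borel and $K^{-1}\le\sigma\le K$ for some constant $K$.
\end{itemize}
A solution $Y$ of (\ref{Y}) is then a time-changed Brownian motion. Its law is unique, and so is that of $(Y,W)$, because $W=\int\sigma(Y)^{-1}dY$. The letter $I$ always denotes a bounded open interval, and $\zeta$ is the exit time of $Y$ from $I$.

\begin{defn}
A {\it gauge} is a nonincreasing sequence $(d_k)_{k\ge1}$ of $1$-Lipschitz functions $\R\to(0,1]$. It is {\it trapping} if for some $n$ and $x$ the walk $M_n=x$, $M_{k+1}=M_k\pm\frac12d_k(M_k)$, $k\ge n$, converges in $\R$ with positive probability.
\end{defn}

The sequence $d^f$ in (\ref{gauge}) is a gauge, since $\omega_f(\eps;J)$ increases with $J$ and $\omega_f(2\eps;J)\le2\omega_f(\eps;J)$. The definition and the monotonicity extend to all $k\in\mathbb Z$. By continuity in $r$, equality holds in (\ref{gauge}) at $r=d_k^f(x)$ unless $r=1$. We shall use Johnen's theorem \cite[Chapter 6, Theorem 2.4]{DL}: with absolute constants,
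\begin{equation}\label{K}
\omega_f(\eps;J)^2\asymp\inf_{g\in H^1(J)}\int_J\big(|f-g|^2+\eps^2g'^2\big)dx .
\end{equation}
Suppose that $\psi$ is a bi-Lipschitz homeomorphism of $\R$, that $\Phi$ is bi-Lipschitz on the range of $f$, and that $\tilde f=\Phi\circ f\circ\psi^{-1}$. Then (\ref{K}) gives
\begin{equation}\label{inv}
\omega_{\tilde f}(\eps;\psi(J))\asymp\omega_f(\eps;J),\qquad d_k^{\tilde f}\circ\psi\asymp d_k^f ,
\end{equation}
uniformly in all variables.

Let $H=H^1_0(I)$, with $\la u,v\ra=\int u'v'dx$ and norm $\|\cdot\|$. Let $G$ be the Green function, so that $\la G(x,\cdot),v\ra=v(x)$. For locally bounded Borel functions $m_k\ge0$ put
\[
\A_k(v):=\int_I(v'^2+m_kv^2)dx,\qquad \A_k^*(u):=\sup\{\la u,v\ra^2: v\in H,\ \A_k(v)\le1\}.
\]
\begin{defn}
The sequence $(m_k)$ {\it satisfies (V) on $I$} if there are $u_k\in H$, not tending to $0$ in $H$, with
\begin{equation}\tag{V}
\sum_k\big(\A_k(u_{k+1}-u_k)+\A_k^*(u_k)\big)<\infty .
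\end{equation}
\end{defn}
This property is unchanged if the forms $\A_k$ are replaced by uniformly equivalent ones. Also, (V) makes $\|u_{k+1}\|^2-\|u_k\|^2=\|u_{k+1}-u_k\|^2+2\la u_k,u_{k+1}-u_k\ra$ absolutely summable. Hence $\|u_k\|$ has a positive limit.

The {\it clock} of $(m_k)$ with initial index $n$ is the sequence $0=U_n\le U_{n+1}\le\dots$ in which $U_{k+1}$ occurs after $U_k$ at rate $\frac12m_k(Y)d\la Y\ra$. To construct it, add to the filtration an independent Poisson measure of unit intensity on $(0,\infty)^2$. Let $U_{k+1}$ be the first $t>U_k$ at which there is an atom $(t,s)$ with $s\le\frac12(m_k\sigma^2)(Y_t)$. For any increasing sequence of times, the index $\infty$ denotes its limit.

\begin{lem}\label{clock}
$(m_k)$ satisfies (V) on $I$ if and only if $P_x(U_\infty<\zeta)>0$ for some $x\in I$ and some initial index.
\end{lem}
\begin{proof}
Define $R_k$ on $H$ by $\A_k(f-R_kf,v)=\la f,v\ra$ for all $v\in H$. Then $R_k$ is self-adjoint, $0\le R_k\le1$, and $\la f-R_kf,f\ra=\A_k(f-R_kf)=\A^*_k(f)$. Thus every {\it orbit} $w_{k+1}=R_kw_k$ satisfies
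\begin{equation}\label{orbit}
\A_k^*(w_{k+1})\le\A_k^*(w_k)=\A_k(w_{k+1}-w_k)\le\|w_k\|^2-\|w_{k+1}\|^2 .
\end{equation}
In particular, an orbit that does not tend to $0$ verifies (V).

Conversely, let $(u_k)$ verify (V), and let $\delta_n$ be the sum in (V) over $k\ge n$. For the orbit with $w_n=u_n$ we have
\[
\la w_{k+1},u_{k+1}\ra-\la w_k,u_k\ra=\la w_{k+1},u_{k+1}-u_k\ra+\la u_k,w_{k+1}-w_k\ra .
\]
By (\ref{orbit}) and Cauchy--Schwarz, $\la w_k,u_k\ra\ge\|u_n\|^2-2\|u_n\|\delta_n^{1/2}$ for all $k\ge n$. So for large $n$ this orbit does not tend to $0$. The $R_k$ are contractions and the functions $G(x,\cdot)$ span a dense subspace. Therefore (V) holds if and only if, for some $n$ and $x$, the orbit $(v_k)$ with $v_n=G(x,\cdot)$ does not tend to $0$.

The function $g=R_kf$ solves $-g''+m_kg=m_kf$. The Feynman--Kac formula and self-adjointness give $\la v_k,f\ra=R_n\cdots R_{k-1}f(x)=E_xf(Y_{U_k\wedge\zeta})$. Hence
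\begin{equation}\label{green}
v_k=E_xG(Y_{U_k\wedge\zeta},\cdot),\qquad \|v_k\|^2\le\sup v_k .
\end{equation}
These functions are concave and $1$-Lipschitz, and they decrease uniformly to the function $v_\infty=E_xG(Y_{U_\infty\wedge\zeta},\cdot)$. So $v_k\to0$ in $H$ if and only if $P_x(U_\infty<\zeta)=0$.
\end{proof}

\begin{lem}\label{race}
Let $(T_n)_{n\ge n_0}$ and $(S_j)_{j\ge n_0+N}$ be nondecreasing sequences of stopping times, both starting at $0$. Suppose that for $j\ge n$
\[
P(T_{n+1}<S_{j+3}\mid\F_{T_n})\le\tfrac12\quad\text{on }\{S_j\le T_n<S_{j+1}\}.
\]
Then $P(S_\infty\le T_\infty)\ge1-(2/3)^N$.
\end{lem}
\begin{proof}
Let $D_n=\sup\{j:S_j\le T_n\}-n$. Then $D_{n_0}\ge N$ and $D_{n+1}\ge D_n-1$. On $\{0\le D_n<\infty\}$ we have $D_{n+1}\ge D_n+2$ with conditional probability at least $\frac12$. Since $\frac12(\frac32+\frac49)<1$, the sequence $(2/3)^{D_n}$, stopped when $D_n<0$, is a supermartingale. Thus $D_n\ge0$ for all $n$ with probability at least $1-(2/3)^N$.
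\end{proof}

\begin{theo}\label{equiv}
For a gauge $(d_k)$ the following are equivalent:
\begin{itemize}
\item[(i)] $(d_k)$ is trapping.
\item[(ii)] There are a solution $Y$, $\kappa\in(0,1]$ and stopping times $0=T_{n_0}\le T_{n_0+1}\le\dots$ with $P(T_\infty<\infty)>0$ and the following property. On $\{T_n<\infty\}$, given $\F_{T_n}$, the process $Y$ leaves $B(Y_{T_n},\kappa d_n(Y_{T_n}))$ during $[T_n,T_{n+1}]$ with probability at least $\frac34$.
\item[(iii)] There is $x_0$ such that $(d_k^{-2})$ satisfies (V) on every $I\ni x_0$.
\item[(iv)] $(d_k^{-2})$ satisfies (V) on some $I$.
\end{itemize}
\end{theo}
\begin{proof}
Let $S_{j+1}$ be the first exit time after $S_j$ from $B(Y_{S_j},\frac12d_j(Y_{S_j}))$. Then $(Y_{S_j})$ is the walk. Since $Y$ is a.s. unbounded, the walk converges if and only if $S_\infty<\infty$. This proves $(i)\Rightarrow(ii)$.

$(ii)\Rightarrow(iii)$. Let $(U_j)$ be the clock of $(\Lambda d_k^{-2})$ with initial index $n_0+N$. Put $r=d_n(Y_{T_n})$. On the ball in (ii) we have $d_j\le2r$ for $j\ge n$. So, measured in the time $\la Y\ra$, the clock runs there at rate at least $\Lambda/(8r^2)$. In this time scale, the exit time of the ball has the law of $\kappa^2r^2$ times the exit time of Brownian motion from $(-1,1)$. For large $\Lambda=\Lambda(\kappa)$, the clock therefore advances three times before the exit with probability at least $\frac34$.

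Lemma \ref{race}, applied to $(T_n)$ and $(U_j)$ with large $N$, gives $P(U_\infty<\infty)>0$. Take $x_0$ in the support of the law of $Y_{U_\infty}$ on this event. If $x_0\in I$, then for some $n$ the process stays in $I$ during $[U_n,U_\infty]$ with positive probability. Condition on $\F_{U_n}$ and apply Lemma \ref{clock}.

$(iii)\Rightarrow(iv)$ is trivial.

$(iv)\Rightarrow(i)$. By Lemma \ref{clock}, the clock $(T_n)_{n\ge n_0}$ of $(\frac13d_k^{-2})$ has $P_x(T_\infty<\infty)>0$ for some $x$ and $n_0$. Start the walk at $x$ with index $n_0+N$. Let $i\ge n$ and $r=\frac12d_i(Y_{S_i})$. During $[S_i,S_{i+1}]$ we have $d_n(Y)\ge r$. From any stopping time in this period, the expected remaining increase of $\la Y\ra$ is at most $r^2$. Each of three periods thus contributes at most $\frac16$ to the probability in Lemma \ref{race}. That lemma gives $P(S_\infty<\infty)>0$ for large $N$.
\end{proof}

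By (ii), if $(d_k')$ is trapping and $(d_k)$ is a gauge with $d_k\le Cd_k'$, then $(d_k)$ is trapping. The next lemma allows us to concentrate the potentials $d_k^{-2}$ on smaller sets.

\begin{lem}\label{sparse}
Let $d:\R\to(0,1]$ be $1$-Lipschitz. There are finitely many disjoint intervals $J_i=B(x_i,r_i)\subset I$, with $r_i=d(x_i)$, such that for all probability measures $\pi_i$ on $J_i$
\[
\int_I(v'^2+d^{-2}v^2)dx\asymp\|v\|^2+\sum_i\frac1{r_i}\int v^2d\pi_i,\qquad v\in H,
\]
with absolute constants.
\end{lem}
\begin{proof}
Among the balls $B(x,d(x))\subset I$ that are disjoint from those already chosen, choose one of least radius. The procedure ends, since $d$ is bounded below on $I$. The squared oscillation of $v$ on $J_i$ is at most $2r_i\int_{J_i}v'^2$, so the choice of the $\pi_i$ affects only the constants. Taking $\pi_i$ uniform and using $d\le2r_i$ on $J_i$ bounds the right side by a multiple of the left.

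For the converse, extend $v$ by $0$, and let $\mathcal Mv'$ be the Hardy--Littlewood maximal function of $v'$. If $y\in I$ and $B(y,d(y))\not\subset I$, then $|v(y)|\le2d(y)\mathcal Mv'(y)$. Otherwise let $J_i$ be the first chosen ball that meets $B(y,d(y))$. Then $d(y)\ge\max(r_i,|y-x_i|/2)$ and
\[
|v(y)|\le|v(x_i)|+4d(y)\mathcal Mv'(y).
\]
Now use $\int\max(r_i,|y-x_i|/2)^{-2}dy=8/r_i$ and the maximal inequality in $L^2$.
\end{proof}

A change of variable destroys the martingale property of the walk. Nevertheless the following holds.

\begin{lem}\label{change}
Let $\psi$ be increasing and bi-Lipschitz on $I$, with $\Var\psi'<\infty$. If $(m_k)$ satisfies (V) on $I$, then $(m_k\circ\psi^{-1})$ satisfies (V) on $\psi(I)$.
\end{lem}
\begin{proof}
Pull $H^1_0(\psi(I))$ back to $I$ and mark its objects by a tilde. The inner product becomes $\int u'v'/\psi'$, and $\tilde\A_k(v)=\int(v'^2/\psi'+m_k\psi'v^2)\asymp\A_k(v)$. Let $(v_k)$ be an orbit (\ref{green}) with $v_\infty\ne0$.

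For large $n$ define $\tilde v_n\in H$ by $\tilde v_n'=(v_n'-c_n)\psi'$ with the appropriate constant $c_n$, and let $\tilde v_{k+1}=\tilde R_k\tilde v_k$. Then
\[
\la v_n,\tilde v_n\ra=\int(v_n'-c_n)^2\psi'dx\ge c\|v_n\|^2\ge c'>0 .
\]
In the new variable, $\tilde v_n$ is the Green potential of a measure of mass at most one. By (\ref{green}), the functions $F_k=\tilde v_k'/\psi'$ therefore satisfy $|F_k|\le1$.

Put $p_k=v_k-v_{k+1}\ge0$ and $\tilde p_k=\tilde v_k-\tilde v_{k+1}$. Then $F_{k+1}'=-m_k\psi'\tilde p_k$, and integration by parts gives
\[
\la v_k,\tilde v_k\ra-\la v_{k+1},\tilde v_{k+1}\ra
=\la v_k,\tilde p_k\ra+\int m_k\psi'^2p_k\tilde p_k\,dx-\int p_kF_{k+1}\,d\psi' .
\]
By (\ref{orbit}), $\sum_k\tilde\A_k(\tilde p_k)$ is bounded uniformly in $n$, and $\A_k(p_k)=\A_k^*(v_k)$. So the absolute values of these differences, for $k\ge n$, add up to at most
\[
C\Big(\sum_{k\ge n}\A_k^*(v_k)\Big)^{1/2}+\sup(v_n-v_\infty)\Var\psi' .
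\]
This is less than $c'$ for large $n$. Then $\tilde v_k\not\to0$, and this orbit verifies (V).
\end{proof}

\section{Strict comparison, stochastic flows and applications to singular drifts}
For the necessity of our conditions we need some regularity:
\begin{itemize}
\item[(H1)] For every bounded interval $J$ there are $s,C>0$ with $\omega_\sigma(\eps;J)\le C\eps^s$ for all $\eps>0$.
\end{itemize}
This holds if $\sigma$ is locally H\"older continuous of any order, or locally of finite $p$-variation for some $p$. By (\ref{inv}) it is equivalent to the same condition on $\log\rho$.

\subsection{Coalescence of two solutions}
A {\it pair} $(Y,\bar Y)$ consists of two solutions of (\ref{Y}) with the same filtration and Brownian motion, and with deterministic starting points $Y_0<\bar Y_0$. Put $Z=\bar Y-Y$, and let $\tau$ be the first zero of $Z$. Before $\tau$,
\begin{equation}\label{log}
\log\frac{Z_t}{Z_0}=\int_0^tq\,dW-\frac12A_t,\qquad q:=\frac{\sigma(\bar Y)-\sigma(Y)}{Z},\quad A_t:=\int_0^tq_s^2ds .
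\end{equation}
Given the past at a stopping time before $\tau$, the future has a.s. the law of a pair. Estimates for pairs can therefore be applied conditionally.

\begin{prop}\label{suff}
If $P(\tau<\infty)>0$ for some pair, then $d^\sigma$ is trapping.
\end{prop}
\begin{proof}
Let $Y_0=y$, $Z_0=\eps=2^{-k}$, $d=d_k^\sigma(y)$ and $\kappa\le\frac12$. Let $T$ be the first time $Z\in\{\eps/2,2\eps\}$, and let $S$ be the exit time of $Y$ from $B(y,\kappa d)$. Then $ES\le K^2\kappa^2d^2$. We claim that
\begin{equation}\label{upper}
E\int_0^{T\wedge S}(\sigma(\bar Y)-\sigma(Y))^2dt\le C\kappa\eps^2 ,\qquad C=C(K).
\end{equation}
This is clear if $d\le4\eps$. Otherwise the martingales $Y^u=Y+uZ$, $0\le u\le1$, stay in $J=B(y,d)$ up to $T\wedge S$. Their volatilities lie in $[K^{-1},K]$. By Tanaka's formula their expected local times at $S$ are at most $K(ES)^{1/2}$. Hence
\[
E\int_0^{T\wedge S}w(Y^u)dt\le C\kappa d\int_Jw\qquad\text{for Borel }w\ge0 .
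\]
By (\ref{K}) there is $g$ with $\int_J(|\sigma-g|^2+\eps^2g'^2)\le C\eps^2/d$. Now (\ref{upper}) follows from
\[
(\sigma(\bar Y)-\sigma(Y))^2\le3(\sigma-g)^2(Y)+3(\sigma-g)^2(\bar Y)+12\eps^2\int_0^1g'(Y^u)^2du .
\]
The left side of (\ref{upper}) is at least $\frac14\eps^2P(T\le S)$. So $P(T\le S)\le\frac14$ for a suitable $\kappa=\kappa(K)$.

By conditioning, we may assume that the given pair has $Z_0=2^{-n_0}$ with $n_0\ge1$. Let $T_{n_0}=0$, and let $T_{n+1}$ be the first time after $T_n$ at which $Z$ has been halved or doubled. Then $Z_{T_n}=2^{-k}$ with $k\le n$, and $d_k^\sigma\ge d_n^\sigma$. Moreover $T_\infty\le\tau$. Thus condition (ii) of Theorem \ref{equiv} holds.
\end{proof}

For the converse we must bound $A$ from below. Fix a smooth even probability density $\varphi$ supported in $(-1,1)$, and let $\varphi_\eta=\eta^{-1}\varphi(\cdot/\eta)$. Put
\[
\beta:=\sigma^{-2},\qquad\beta_\eta:=\beta*\varphi_\eta .
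\]

\begin{lem}\label{key}
Let $0<\eta\le\frac12$, $Y_0=y\in I$ and $Z_0\le\eta^9$. Let $T\le\zeta$ be a stopping time up to which $Z$ is bounded below by a positive constant. Then
\[
E\int_0^T\beta_\eta'(Y)^2d\la Y\ra\le C(1+EA_T),\qquad C=C(K,I).
\]
\end{lem}
\begin{proof}
We have $|\beta_\eta'|\le C/\eta$. The process $Z$ reaches $\eta^7$ before $T$ with probability at most $\eta^2$. The expected increase of $\la Y\ra$ from then until $\zeta$ is at most $|I|^2$. We may therefore stop at that time and assume $Z\le\eta^7$ on $[0,T]$.

Let $\ell(a)=EL^a_T(Y)=E|Y_T-a|-|y-a|$. We have to estimate $\int\ell\beta_\eta'^2$. The function $\ell$ vanishes outside $I$, and
\begin{equation}\label{ell}
\ell'(a)=2\big(1_{\{y>a\}}-P(Y_T>a)\big)\quad\text{a.e.}
\end{equation}
Thus $\ell$ increases to the left of $y$ and decreases to its right. Moreover $|\ell'|\le2$ and $\Var\ell'\le4$.

{\it Step 1.} Let $\phi$ be a compactly supported Lipschitz function with
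\begin{equation}\label{phi}
\sup|\phi|+\sup|\phi'|+\Var\phi'\le C\eta^{-7}.
\end{equation}
We show that
\begin{equation}\label{test}
\Big|\int\beta\,(\phi\ell)'da\Big|\le C+C(EA_T)^{1/2}\Big(1+\int\ell\phi^2da\Big)^{1/2}.
\end{equation}
Choose $F$ with $F''=\beta\phi$. Let $Q=(F(\bar Y)-F(Y))/Z$, which is the mean of $F'$ over $[Y,\bar Y]$. Since $\sigma^2F''=\phi$, It\^o's formula gives
\begin{equation}\label{Q}
dQ=\gamma\,dW-\gamma q\,dt+\frac{\phi(\bar Y)-\phi(Y)}{2Z}dt,
\end{equation}
where
\[
\gamma=\frac{\sigma(\bar Y)(F'(\bar Y)-Q)+\sigma(Y)(Q-F'(Y))}{Z}.
\]
By (\ref{phi}) and $Z\le\eta^7$, we have $|Q-F'(Y)|\le C$ and $|\gamma|\le C(1+|\phi(Y)|)$. With (\ref{ell}) this yields
\[
E[Q_T-Q_0]=E[F'(Y_T)-F'(y)]+O(1)=-\tfrac12\int\beta\phi\ell'\,da+O(1).
\]
The quotient $(\phi(\bar Y)-\phi(Y))/Z$ differs from the right derivative $\phi'(Y)$ by at most $|\phi''|([Y,Y+\eta^7])$. Also $\int|\phi''|([a,a+\eta^7])da\le C$. So the occupation formula gives
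\[
E\int_0^T\frac{\phi(\bar Y)-\phi(Y)}{2Z}dt=\tfrac12\int\beta\phi'\ell\,da+O(1).
\]
Taking expectations in (\ref{Q}), we find $\frac12\int\beta(\phi\ell)'=E\int_0^T\gamma q\,dt+O(1)$. Cauchy--Schwarz gives (\ref{test}).

{\it Step 2.} Let $\Gamma$ be the set of $a$ such that $\ell(a)\ge\eta^2$ and $\ell\ge\frac12\ell(a)$ on $[a-\eta,a+\eta]$. Put
\[
\Sigma=\int_\Gamma\ell\beta_\eta'^2da,\qquad\chi=(1_\Gamma\ell\beta_\eta')*\varphi_\eta,\qquad\phi=\chi\,\Theta(\ell).
\]
Here $\Theta$ is smooth, $\Theta(t)=1/t$ for $t\ge\eta^2/2$, and $|\Theta^{(j)}|\le C\eta^{-2-2j}$ for $j\le2$. Since $\ell\ge\eta^2/2$ on the support of $\chi$, we have $\phi\ell=\chi$. The bounds $|\chi^{(j)}|\le C\eta^{-1-j}$ and those on $\ell'$ imply (\ref{phi}). Moreover $-\int\beta\chi'=\Sigma$, and by Jensen's inequality
\[
\int\ell\phi^2\le\int_\Gamma\ell(a)^2\beta_\eta'(a)^2\int\frac{\varphi_\eta(x-a)}{\ell(x)}dx\,da\le2\Sigma .
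\]
Thus (\ref{test}) gives $\Sigma\le C+C(EA_T)^{1/2}(1+\Sigma)^{1/2}$, and so $\Sigma\le C(1+EA_T)$.

{\it Step 3.} It remains to show that $\int_{I\setminus\Gamma}\ell\le C\eta^2$. The set $\{\ell<\eta^2\}$ contributes at most $|I|\eta^2$. Suppose that $\ell(a')<\frac12\ell(a)$ for some $a'$ with $|a'-a|\le\eta$. Then $\ell(a)<2(\ell(a)-\ell(a'))\le4\eta$. With $\lambda=\ell\wedge4\eta$ it follows that $\ell(a)\le2\int_{a-\eta}^{a+\eta}|\lambda'|$. Since $\lambda$ is unimodal, $\int|\lambda'|\le8\eta$. So these points $a$ contribute at most $32\eta^2$.
\end{proof}

\begin{prop}\label{nec}
Assume (H1), and suppose that $((d_k^\sigma)^{-2})$ satisfies (V) on $I$. Then there are $y\in I$ and $z,\delta>0$ such that $P(\tau<\zeta)\ge\delta$ for every pair with $Y_0=y$ and $Z_0\le z$.
\end{prop}
\begin{proof}
By (\ref{inv}) we may replace $d^\sigma$ by $d^\beta$. By (H1) there is an integer $p\ge1$ such that, with $\eta_k=2^{-pk}$,
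\[
\|\beta-\beta_{\eta_k}\|_{L^2(I)}\le2^{-k-2},\qquad k\ge1 .
\]
Put $e_k=1+\beta_{\eta_k}'^2$, and let $J_i$ be the intervals of Lemma \ref{sparse} for $d_k^\beta$. If $r_i<1$, then
\[
r_i^{-1/2}=2^k\omega_\beta(2^{-k};J_i)\le\tfrac12+\|\beta'_{\eta_k}\|_{L^2(J_i)} .
\]
Hence $r_i\int_{J_i}e_k\ge\frac14$, and this is trivial if $r_i=1$. By Lemma \ref{sparse}, for every $\Lambda>0$ the functions
\begin{equation}\label{thin}
m_k:=\frac1\Lambda\sum_i\frac{e_k1_{J_i}}{r_i\int_{J_i}e_k}\le\frac4\Lambda e_k
\end{equation}
satisfy (V) on $I$. Let $(U_n)$ be their clock. Stop $Z$ at $\tau$ and put
\[
\xi_n:=(Z_{U_n}/\eta_n^9)^{1/2}\,1_{\{U_n<\zeta\}},\qquad\alpha:=2^{-9p}/4 .
\]

On $\{0<\xi_n\le1\}$, let $\theta$ be the first time after $U_n$ at which $Z=\alpha Z_{U_n}$. By (\ref{log}), the conditional mean of the increase of $A$ on $[U_n,\theta\wedge\zeta]$ is at most $2\log(1/\alpha)$. Lemma \ref{key} and (\ref{thin}) give
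\[
P(U_{n+1}<\theta\wedge\zeta\mid\F_{U_n})\le C\Lambda^{-1}(1+\log(1/\alpha)).
\]
We fix $\Lambda$ so that this is at most $\alpha$. Use Cauchy--Schwarz on this event, and the supermartingale property of $Z^{1/2}$ on $\{\theta\le U_{n+1}\}$. We obtain
\[
E\big[Z_{U_{n+1}}^{1/2}1_{\{U_{n+1}<\zeta\}}\mid\F_{U_n}\big]\le2(\alpha Z_{U_n})^{1/2}.
\]
Since $\eta_{n+1}^9=4\alpha\eta_n^9$, and since $\xi_n=0$ implies $\xi_{n+1}=0$, the sequence $\xi_n\wedge1$ is a supermartingale.

By Lemma \ref{clock} there are $y$ and an initial index $n_0$ with $2\delta:=P_y(U_\infty<\zeta)>0$. If $Z_0\le z:=\delta^2\eta_{n_0}^9$, then $P(\sup_n\xi_n\ge1)\le\delta$. On $\{U_\infty<\zeta,\ \sup_n\xi_n<1\}$ we have $Z_{U_n}\to0$, and hence $\tau\le U_\infty<\zeta$.
\end{proof}

\subsection{Continuity and the homeomorphism property}
The {\it dual equation} is the one with density $1/\rho$. Its scale function is $\hat h(x)=\int_0^x\rho$, and its coefficient is $\hat\sigma=\rho\circ\hat h^{-1}$. In terms of $\sigma$ alone,
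\[
\hat\sigma\Big(\int_0^y\sigma^{-2}\Big)=\frac1{\sigma(y)} .
\]
It satisfies (H0), and by (\ref{inv}) it satisfies (H1) if $\sigma$ does.

\begin{lem}\label{dual}
Let $T>0$ and let $D\subset\R$ be countable and dense. On some probability space there are a two-sided Brownian motion $W$, solutions $(X^x)_{x\in D}$ for $\rho$ driven by $W$, and solutions $(\hat X^y)_{y\in D}$ for $1/\rho$ driven by $\hat W_t=W_{T-t}-W_T$, with the following properties. Each family has a common filtration and is nondecreasing in the starting point, and
\begin{equation}\label{cross}
(X_T^x-y)(\hat X^y_T-x)\le0,\qquad x,y\in D.
\end{equation}
Moreover, $x\mapsto X^x_T$ has a jump at $z\in\R$ if and only if $\hat X^y_T=\hat X_T^{y'}=z$ for some $y<y'$ in $D$.
\end{lem}
\begin{proof}
For $\rho_n=\rho*\varphi_{1/n}$ the drift $b_n=\rho_n'/(2\rho_n)$ is Lipschitz. The inverse of the solution map at time $T$ is the solution map for the drift $-b_n$ and the noise $\hat W$. So (\ref{cross}) holds for $\rho_n$.

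In natural scale all these processes are martingales with volatility in $[K^{-1},K]$. Their laws are therefore tight, and their expected occupation densities on bounded time intervals are uniformly bounded. Since $\rho_n\to\rho$ in $L^2_{loc}$, Krylov's argument \cite[Section 2.6]{Kr} shows that any joint weak limit consists of solutions. Monotonicity and (\ref{cross}) pass to the limit.

If $\hat X_T^y=\hat X_T^{y'}=z$, then (\ref{cross}) gives $X^x_T\le y$ for $x<z$, and $X^x_T\ge y'$ for $x>z$. Conversely, (\ref{cross}) forces $\hat X^y_T=z$ for every $y\in D$ strictly inside a jump at $z$.
\end{proof}

\begin{theo}[It\^o equations]\label{main1}
Assume (H0) and (H1). Then equation (\ref{Y}) has
\begin{itemize}
\item[(a)] strict comparison if and only if $d^\sigma$ is not trapping;
\item[(b)] a continuous flow if and only if $d^{\hat\sigma}$ is not trapping;
\item[(c)] a flow of homeomorphisms if and only if neither gauge is trapping.
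\end{itemize}
Each of these properties implies pathwise uniqueness. The ``if'' parts do not need (H1).
\end{theo}
\begin{proof}
(a) Pairs exist from all starting points by Lemma \ref{dual}. So (a) follows from Propositions \ref{suff} and \ref{nec} and Theorem \ref{equiv}.

Assume strict comparison, and let $Z$ be the difference of two solutions from the same point. Once $|Z|=z>0$, the martingale $Z$ keeps its sign. Hence $P(\sup|Z|\ge a)\le z/a$ for all $0<z<a$, and $Z\equiv0$. Thus pathwise uniqueness holds, and solutions are strong by the Yamada--Watanabe theorem.

(b) Let $d^{\hat\sigma}$ be non-trapping. Apply Lemma \ref{dual} with the dyadic rationals. By (a), the variables $\hat X^y_T$ are strictly increasing in $y$ and are functions of $(W_t)_{0\le t\le T}$. So $x\mapsto X_T^x$ has no jumps, and
\[
X^x_T=\sup\{y\in D:\hat X^y_T<x\}
\]
is a function of $(W_t)_{0\le t\le T}$ as well. The martingale $h(X^x)$ is then adapted to $W$ on $[0,T]$. As $T$ is arbitrary and the joint law of solution and noise is unique, we obtain strong existence and pathwise uniqueness. This applies to any starting point, since any point can be added to $D$. In particular, solutions preserve order.

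For $R\in\mathbb N$ let
\[
\Delta_n(t)=\max\{h(X_t^{x+2^{-n}})-h(X^x_t):x\in2^{-n}\mathbb Z\cap[-R,R)\}.
\]
This is a nonnegative submartingale, and it decreases in $n$. Since there are no jumps, $\Delta_n(T)\to0$ a.s. and in $L^1$. Doob's inequality gives $\sup_{t\le T}\Delta_n(t)\to0$ a.s. Hence $(t,x)\mapsto X^x_t$ extends continuously to real $x$. By order preservation the extension is a version of the solution.

Conversely, let $d^{\hat\sigma}$ be trapping. By Proposition \ref{nec} there are $y<y'$ and $T$ such that any pair of dual solutions from $y,y'$ meets before $T$ with positive probability. Apply Lemma \ref{dual} with $y,y'\in D$. The two dual solutions stay together after meeting, because their difference in natural scale is a nonnegative martingale. So $x\mapsto X^x_T$ has a jump with positive probability. If strong solutions exist, they coincide with these $X^x$ by joint uniqueness in law. Hence there is no continuous flow.

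(c) A flow of homeomorphisms gives pathwise uniqueness, and so it implies both other properties. Conversely, these two make all the maps $x\mapsto X_t^x$ continuous and strictly increasing. They are onto, since the variables $\sup_{t\le T}|X^x_t-x|$ are bounded in $L^2$ uniformly in $x$, and $X^x$ is monotone in $x$.
\end{proof}

For equation (\ref{X}) the two criteria coincide. We now replace (H0) and (H1) by
\begin{itemize}
\item[(S)] $\log\rho$ is locally of bounded variation, and the solutions of (\ref{X}) do not explode.
\end{itemize}
For the step functions of \cite{ORT}, this is the hypothesis under which strong uniqueness is proved there. In general, strong uniqueness under (S) follows from \cite{LG2} by localization.

\begin{theo}[Equations with local times]\label{main2}
Under (S) the following are equivalent:
\begin{itemize}
\item[(i)] Strict comparison holds for (\ref{X}).
\item[(ii)] Equation (\ref{X}) has a continuous flow.
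\item[(iii)] The gauge $d^{\log\rho}$ is not trapping.
\item[(iv)] The sequence $((d_k^{\log\rho})^{-2})$ satisfies (V) on no interval.
\end{itemize}
If $\log\rho$ is bounded, they hold if and only if (\ref{X}) has a flow of homeomorphisms.
\end{theo}
\begin{proof}
Put $f=\log\rho$. Theorem \ref{equiv} gives $(iii)\Leftrightarrow(iv)$. First let $f$ be bounded. Then (H0) and (H1) hold, and $h$, $\hat h$ and their inverses have derivatives of locally bounded variation. By (\ref{inv}) and Lemma \ref{change}, condition (V) holds for $d^f$ on $I$, for $d^\sigma$ on $h(I)$ and for $d^{\hat\sigma}$ on $\hat h(I)$ simultaneously. So Theorem \ref{main1} gives the result.

In general let $\rho_R=\exp(\vartheta_Rf)$, where $0\le\vartheta_R\le1$ is smooth, has compact support and equals $1$ on $[-R,R]$. The solutions for $\rho$ and $\rho_R$ agree until they leave $[-R,R]$. By (S) and order preservation, the solutions from a given bounded set all stay in $[-R,R]$ up to a given time, with probability tending to one as $R\to\infty$.

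Assume (iii). For $|J|\le2$ we have $\omega_{\vartheta_Rf}(\eps;J)\le\omega_f(\eps;J)+C_R\eps$. Hence $d^{\vartheta_Rf}\ge c_Rd^f$, so that $d^{\vartheta_Rf}$ is not trapping. Thus (i) and (ii) hold for every $\rho_R$, and therefore for $\rho$.

Now suppose that (iv) fails on $I$. Choose $R_0$ so that $(-R_0,R_0)$ contains the $1$-neighbourhood of $I$. Apply Proposition \ref{nec} to $\rho_{R_0}$ and to $1/\rho_{R_0}$. Take $Z_0$ so small that the second solution is unlikely to leave $(-R_0,R_0)$ before $\tau\wedge\zeta$. In both cases we find two solutions that meet before leaving $(-R_0,R_0)$ with positive probability. So (i) fails.

For some $T$, the two dual solutions meet before $T$ and stay in $(-R_0,R_0)$ up to $T$ with a probability $\delta'>0$. This probability is the same for all $1/\rho_R$ with $R\ge R_0$. By Lemma \ref{dual}, the map $x\mapsto X_T^x$ for $\rho_R$ has a jump in $(-R_0,R_0)$ with probability at least $\delta'$. Letting $R\to\infty$ shows that (ii) fails.
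\end{proof}

\begin{rem}
Since $d^{\lambda f}\asymp d^f$ for $\lambda\ne0$, the answer for a drift $b\in L^1(\R)$ is the same as for $\lambda b$. We do not know whether (a) and (b) of Theorem \ref{main1} are always equivalent when $\sigma$ has unbounded variation. We make no claim of necessity without (H1).
\end{rem}

\subsection{Explicit tests and examples}
\begin{prop}\label{tests}
Assume (S) or (H0), and let $f=\log\rho$. Under (H0) one may also take $f=\sigma$.
\begin{itemize}
\item[(i)] Suppose that every point lies in an open interval $J$ with
\begin{equation}\label{osgood}
\int_0^1\frac{\eps\,d\eps}{\omega_f(\eps;J)^2}=\infty .
\end{equation}
Then strict comparison holds and there is a continuous flow.
\item[(ii)] In the case (H0), assume also (H1). Suppose that some compactly supported probability measure $\nu$ satisfies
\[
\sum_k\int d^f_k(x)\,\nu\big(B(x,d_k^f(x))\big)\,\nu(dx)<\infty .
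\]
Then both properties fail. In particular they fail if $\sum_kd_k^f(x)<\infty$ for some $x$, or if $\sum_k\int_J(d^f_k)^2dx<\infty$ for some interval $J$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\A_k$ be the form with $m_k=(d^f_k)^{-2}$.

(i) Take $I=J$. The numbers $E_k=4^k\omega_f(2^{-k};J)^2$ increase, and (\ref{osgood}) means that $\sum(1+E_k)^{-1}=\infty$. The intervals of Lemma \ref{sparse} satisfy $1/r_i\le r_i+4^k\omega_f(2^{-k};J_i)^2$. The right side of (\ref{K}) is superadditive in $J$, so $\sum_i1/r_i\le C(1+E_k)$. Hence
\[
\A_k(u)\le C(1+E_k)\|u\|^2,\qquad \A_k^*(u)\ge\frac{c\|u\|^2}{1+E_k}.
\]
In (V) the norms $\|u_k\|$ have a positive limit, so (V) fails on $J$. By Theorem \ref{equiv}(iii), $d^f$ is not trapping. Under (H0) the hypothesis passes to $\sigma$ and $\hat\sigma$ by (\ref{inv}).

(ii) Let $I$ contain the support of $\nu$. Write $d=d_k^f$ and $B_x=B(x,d(x)/4)$. For $v\in H$, extended by $0$, we have $|v(x)|\le\int_{B_x}(|v'|+3|v|/d)$. If $B_x$ meets $B_{x'}$, then $|x-x'|<d(x)$. Thus by Cauchy--Schwarz
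\[
\Big(\int v\,d\nu\Big)^2\le C\A_k(v)\iint|B_x\cap B_{x'}|\,\nu(dx)\nu(dx')
\le C\A_k(v)\int d(x)\nu(B(x,d(x)))\nu(dx).
\]
So the constant sequence $u_k=\int G(x,\cdot)\nu(dx)$ verifies (V). By (\ref{inv}), the bound of $(\int v\,d\nu)^2$ by a summable multiple of $\A_k(v)$ survives bi-Lipschitz changes of variable. It therefore applies to $\sigma$ and $\hat\sigma$ too.
\end{proof}

For uniformly positive $\sigma$, part (i) contains both the condition of \cite{YO} and the class $H^1_{loc}$. For the truncated cusp $1+(|x|\wedge1)^\beta$, part (i) applies if $\beta\ge\frac12$. If $0<\beta<\frac12$, then $d_k^\sigma(0)\le C2^{-k(1-2\beta)}$ and part (ii) applies. This recovers the threshold of \cite{La}.

Let $b^*$ be the decreasing rearrangement of $|b|$, and let $b^{**}(t)=\frac1t\int_0^tb^*$.

\begin{cor}\label{drift}
Let $b\in L^1(\R)$ and $N(\eps)=\int_\eps^\infty b^{**}(t)^2dt$. If
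\begin{equation}\label{size}
\int_0^1\frac{d\eps}{\eps N(\eps)}=\infty,
\end{equation}
then $dX=b(X)dt+dW$ has a flow of homeomorphisms. If (\ref{size}) fails, then the equation with drift $b^*1_{(0,\infty)}$ has neither strict comparison nor a continuous flow.
\end{cor}
\begin{proof}
Hardy's inequality gives $N(\eps)\asymp\eps b^{**}(\eps)^2+\int_\eps^\infty(b^*)^2$. Let $V'=b$. Write $b=b_1+b_2$, where $b_1$ is the restriction of $b$ to a set of measure $\eps$ on which $|b|$ is largest. Young's inequality gives
\[
\omega_V(\eps;J)\le\eps^{1/2}\|b_1\|_{L^1}+\eps\|b_2\|_{L^2}\le C\eps N(\eps)^{1/2}.
\]
So (\ref{size}) implies (\ref{osgood}).

Now let $b=b^*1_{(0,\infty)}$, $\eps=2^{-k}$ and $r=d^V_k(0)$. If $r\ge2\eps$, then concavity of $V$ on $[0,\infty)$ gives
\[
\frac1r\ge\int_{-\eps/2}^{r-\eps}\Big(\frac{V(y+\eps)-V(y)}\eps\Big)^2dy\ge\frac\eps8b^{**}(\eps)^2+\int_\eps^rb^2 .
\]
Also $\int_r^\infty b^2\le\|b\|_{L^1}^2/r$. Hence $d_k^V(0)\le2^{1-k}+C/N(2^{-k})$, which is summable if (\ref{size}) fails.
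\end{proof}

Thus every integrable drift in weak $L^2$ generates a flow of homeomorphisms. The drift $x^{-1/2}\log^\gamma(1/x)1_{(0,1)}(x)$ does not, for any $\gamma>0$.

\begin{exam}[Singular drifts]\label{skew}
Assume (S). If $\rho$ jumps at $x$, then $\omega_{\log\rho}(\eps;B(x,\eps))^2\ge c\eps$ for small $\eps$, so $d_k^{\log\rho}(x)\le C2^{-k}$. A countably skewed Brownian motion that satisfies (S) and is not a Brownian motion therefore has coalescing solutions and no continuous flow. For a single skew point this goes back to \cite{BBKM,BK}.

Suppose instead that $f$ is in the Zygmund class, that is, $f$ is continuous and $|f(x+u)-2f(x)+f(x-u)|\le C|u|$. After a smooth cutoff, Plancherel's theorem bounds the squared $L^2$-norm of its Fourier transform on $\{2^j\le|\xi|\le2^{j+1}\}$ by $C4^{-j}$. Hence $\omega_f(\eps;J)^2\le C\eps^2\log(1/\eps)$ for small $\eps$, and (\ref{osgood}) holds. This class contains primitives $f$ of nonzero periodic positive singular measures \cite{Ka}. Such an $f$ grows linearly, so $\rho=e^f$ satisfies (S) by Feller's test. We obtain a purely singular drift in (\ref{X}) with a continuous, strictly increasing flow.
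\end{exam}

\begin{exam}[Lacunary series]\label{lac}
Let $f=\log\rho=\sum_{n\ge1}a_n2^{-n}\cos(2^nx)$, where $a_n$ has at most polynomial growth. Put $F_k=1+\sum_{n\le k}a_n^2$. There is a flow of homeomorphisms if and only if $\sum_k1/F_k=\infty$.

Indeed, Parseval's identity gives $4^k\omega_f(2^{-k};J)^2\le CF_{2k}$, which proves sufficiency. Suppose that the series converges, so that $F_k\ge k$ eventually. Write $2^k(f(y+2^{-k})-f(y))=\sum_nc_n\cos(2^ny+\theta_n)$, where $|c_n|\asymp|a_n|$ for $n\le k$. On an interval $J$ with $|J|\ge1/k$, test this function against its partial sum over $\log^2k\le n\le k$. The oscillating terms are $o(1/k)$ in total, and the indices $n<\log^2k$ contribute $o(F_k)$ to $F_k$. Hence $4^k\omega_f(2^{-k};J)^2\ge c|J|F_k$ for large $k$. So $(d_k^f)^2\le k^{-2}+C/F_k$, and Proposition \ref{tests}(ii) applies.

Now let $k_1=2$, $k_{j+1}=k_j^2$, $a_{k_j}=k_{j+1}$, and $a_n=0$ otherwise. Then $F_k\ge k^2$, and there is no flow. If only the even $j$, or only the odd $j$, are kept, then $F_k\le Ck_{j+2}$ for $k<k_{j+2}$ and those $j$. So each half generates a flow, while their sum does not.
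\end{exam}

\begin{exam}[An accumulation point]\label{bumps}
Let $k_1=100$, $k_{j+1}=k_j^4$ and $c_j=k_{j+1}^2$. Put
\[
b=\sum_jb_j,\qquad b_j=(c_j2^{k_j})^{1/2}1_{[x_j,x_j+2^{-k_j}]},\qquad V'=b,
\]
where $x_j\to0$. Then $b\in L^1$ and $\int b_j^2=c_j$. If $J$ contains the $j$-th bump and $k_j<k\le k_{j+1}$, then $4^k\omega_V(2^{-k};J)^2\ge c_j/2\ge k^2/2$. So (\ref{osgood}) fails at the origin. For $x_j=2^{-k_j}$ the same bound gives $\sum_kd^V_k(0)<\infty$, and solutions coalesce.

For $x_j=(-1)^j/j$, however, there is a flow of homeomorphisms. Suppose not. The bumps with $k_j>4k$ change $V$ by $o(2^{-k})$. As in (\ref{thin}), some sequence with $m_k\le4(1+\sum_{k_j\le4k}b_j^2)$ then satisfies (V) on an interval $I$. By Lemma \ref{clock}, its clock along a Brownian motion $Y$ has $U_\infty<\zeta$ with positive probability.

On this event, the law of large numbers shows that the integrated rate over the stages $k_j\le k\le k_{j+1}/5$ is asymptotic to $k_j^4/5$. If $Y$ avoids the $j$-th bump during these stages, the integrated rate is at most $Ck_j^2\sup_aL^a_\zeta(Y)$. So $Y$ visits all bumps of large index, in order, before $\zeta$. But on the way from the $j$-th bump to the next, $Y$ leaves $I$ with conditional probability at least $c/j$. Since $\sum1/j=\infty$, this is a contradiction.
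\end{exam}

\end{document}
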